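\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\title[Escape times and a non-computable bifurcation locus]
{A short proof of non-computability of a cubic bifurcation locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coronel, Rojas and Yampolsky proved that the family
$f_b(z)=\lambda z+bz^2+z^3$ has a non-computable bifurcation locus for some
computable $\lambda$. We deduce this from the Braverman--Yampolsky theorem on
quadratic Julia sets by an elementary comparison of escape times.
\end{abstract}

\maketitle

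\section{Introduction}

The filled Julia set $K(f)$ of a complex polynomial $f$ consists of the points
with bounded orbits, and its boundary is the Julia set $J(f)$. In a family of
polynomials, the parameters with connected Julia set form the
\emph{connectedness locus}. For the family $z^2+c$ this is the Mandelbrot set
$\M$. Penrose \cite{Pen} asked whether an algorithm can draw $\M$ reliably, and
Hertling \cite{Hert} showed that both $\M$ and $\partial\M$ are computable if
hyperbolic maps are dense in the quadratic family.

Coronel, Rojas and Yampolsky \cite{CRY} found that the answer can be negative
in degree three. Fix $\lambda$ with $|\lambda|=1$, and let $\M_\lambda$ be the
connectedness locus of
$$
f_b(z)=\lambda z+bz^2+z^3,\qquad b\in\C .
$$
The compact set $\partial\M_\lambda$ is called the \emph{bifurcation locus}.
The purpose of this paper is to give a simpler proof of their theorem.

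\medskip
\noindent\textbf{Main Theorem} (\cite{CRY})\textbf{.} \emph{An explicit
algorithm computes a number $\lambda$, $|\lambda|=1$, for which
$\partial\M_\lambda$ is a non-computable set.}
\medskip

As in \cite{CRY}, we take the value of $\lambda$ for which Braverman and
Yampolsky \cite{BY} showed that $J(\lambda z+z^2)$ is not computable. The
problem is to pass from this Julia set to the parameter plane. In \cite{CRY}
this is done by making effective a theorem of Buff and Henriksen \cite{BH},
which places quasi-conformal copies of $J(\lambda z+z^2)$ in
$\partial\M_\lambda$. That requires computing B\"ottcher coordinates, external
rays and their landing points, a straightening conjugacy, and a map between the
parameter and dynamical planes. One must then separate a copy from the rest of
$\partial\M_\lambda$.

We compute no map between the two planes. An algorithm for $\partial\M_\lambda$
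yields a number of iterations which suffices to see a critical point escape
near every point of $\partial\M_\lambda$. By Harnack's inequality, the same
number suffices to see an orbit escape near every point of the quadratic Julia
set (Proposition~\ref{p:transfer}), and this is enough to draw that set. No
result of \cite{BH} or \cite{CRY} is used, and neither external rays nor
quasi-conformal maps appear. Besides the theorem of \cite{BY}, we need only
basic complex analysis and the textbook facts listed in \S\ref{s:escape}.

Several ingredients are borrowed. Finding bifurcation parameters by letting a
critical orbit fall on a moving quadratic-like Julia set is the idea behind
\cite{BH}; see also \cite{BOPT}, where this set is moved as a limit of iterated
preimages. Lemma~\ref{l:ql}(b) is an instance of a standard fact about the
polynomial-like maps of Douady and Hubbard \cite{DH}. Lemma~\ref{l:motion} is
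an instance of the $\lambda$-lemma \cite{MSS,Lyu}, with the well-known H\"older
estimate for holomorphic motions. We include the short proofs of both.

\section{Preliminaries on Computability}

For background we refer to \cite{BY-book}. A point of $\C$ is \emph{rational}
if its real and imaginary parts are. We write $B(x,r)$ for an open disk and
$U_\eps(A)=\bigcup_{x\in A}B(x,\eps)$.

A complex number is \emph{computable} if an algorithm, given a rational
$\eps>0$, produces a rational point at distance less than $\eps$ from it. A
compact set $K\subset\C$ is \emph{computable} if an algorithm, given a rational
$\eps>0$, produces a finite set $Q$ of rational points with
$Q\subset U_\eps(K)$ and $K\subset U_\eps(Q)$.

To compute $K$ it suffices to have an algorithm which, given a rational point
$x$ and a rational $\delta>0$, outputs a true statement among
\begin{equation}\label{e:pixel}
\dist(x,K)<2\delta,\qquad\qquad \dist(x,K)>\delta .
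\end{equation}
Indeed, run it on a grid of mesh $\delta=\eps/2$ in a square containing $K$,
and let $Q$ consist of the points which receive the first answer.

The one deep result we quote is the same one that \cite{CRY} starts from.

\begin{theorem}[Braverman--Yampolsky \cite{BY,BY-book}]\label{t:BY}
An explicit algorithm computes a number $\lambda$, $|\lambda|=1$, for which
$J(\lambda z+z^2)$ is a non-computable set.
\end{theorem}

\section{Preliminaries on dynamics of the cubic family}

From now on $\lambda$ is any number of modulus one. Its computability plays no
role until \S\ref{s:end}.

\subsection{Escaping parameters}\label{s:escape}

We use the following facts about a polynomial $f$ of degree at least two
\cite{Mil}. The set $J(f)$ is connected if and only if all critical orbits are
bounded. It contains the repelling and parabolic fixed points. If
$O\subset J(f)$ is non-empty and relatively open, then $f^m(O)=J(f)$ for some
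$m$; in particular, the iterated preimages of any point of $J(f)$ are dense in
$J(f)$.

If $|z|>|b|+2$, then $|f_b(z)|>3|z|$. Therefore the open sets
$$
E_n=\{b\in\C:\ |f_b^n(\omega)|>|b|+2
\text{ for some critical point $\omega$ of $f_b$}\}
$$
increase with $n$, and their union is $\C\setminus\M_\lambda$.

\subsection{Dynamics of maps $z\mapsto sz^3+z^2+c$}

We choose coordinates in which the quadratic polynomial becomes a member of the
family. Put
$$
S=B(0,5/27),\qquad V=B(0,3).
$$
For $|s|<1/3$ define holomorphic functions of $s$ by
$$
q=\sqrt{1+3\lambda s}\quad(\operatorname{Re}q>0),\qquad
p=\frac{\lambda}{1+q},\qquad c=p-p^2-sp^3,
$$
and let
$$
g_s(z)=sz^3+z^2+c .
$$
On $\overline S$ we have
$(\operatorname{Re}q)^2\ge\operatorname{Re}(q^2)\ge4/9$, so
\begin{equation}\label{e:c}
|p|\le\tfrac35,\qquad |c|\le\tfrac35+\tfrac9{25}+\tfrac1{25}=1 .
\end{equation}
Since $3sp=q-1$,
$$
g_s(p+y)=p+\lambda y+qy^2+sy^3 .
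$$
In particular, $g_0$ is conjugate to $\lambda z+z^2$ by the translation
$z\mapsto z-\lambda/2$. The function
$$
s(b)=\frac1{b^2-3\lambda}\qquad\text{maps}\qquad
\Omega=\{b:\ |b^2-3\lambda|>27/5\}
$$
onto $S\setminus\{0\}$. For $b\in\Omega$ and $s=s(b)$ we have $(q/b)^2=s$, and
so
\begin{equation}\label{e:conj}
z\mapsto (q/b)(z-p)\quad\text{conjugates $g_s$ to $f_b$ and maps
$\overline V$ into $B(0,2)$.}
\end{equation}

For $s\in S$ and $n\ge0$ set $\mu_n(s,z)=\max_{0\le k\le n}|g_s^k(z)|$ and
$$
K_s=\{z:\ \mu_n(s,z)\le3\text{ for all }n\},\qquad
L_n(s)=\{z:\ \mu_n(s,z)=3\}.
$$
The critical points of $g_s$ are $0$ and, when $s\ne0$, the point $-2/(3s)$,
which lies outside $\overline V$.

\begin{lemma}[Quadratic-like restriction]\label{l:ql}
Let $s\in S$.
\begin{itemize}
\item[(a)] We have $|g_s|>3$ on $\partial V$, and every $w\in\overline V$ has
exactly two preimages in $V$, counted with multiplicity.
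\item[(b)] The critical point $0$ belongs to $K_s$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|z|=3$ and $|w|\le3$, then $|sz^3+c-w|<5+1+3=|z^2|$. Thus $g_s(z)\neq w$,
and (a) follows from Rouch\'e's theorem.

Let $W_n$ be the component of $\{z:\mu_n(s,z)<3\}$ containing the fixed point
$p$. It is simply connected by the maximum principle. By (a), we have
$W_{n+1}\Subset W_n$, and $g_s:W_{n+1}\to W_n$ is proper. If $0\notin K_s$,
then for large $n$ this map has no critical points, so it is a conformal
isomorphism. Its inverse is a non-surjective self-map of $W_n$ which fixes $p$
with multiplier $1/\lambda$. As $|\lambda|=1$, this contradicts the Schwarz
lemma.
\end{proof}

By (a), $\mu_n(s,z)=3$ implies $\mu_{n+1}(s,z)>3$. Hence the compact sets
$K_s$, $L_0(s)=\partial V$, $L_1(s),\dots$ are pairwise disjoint, and
\begin{equation}\label{e:pullback}
L_{n+1}(s)=V\cap g_s^{-1}(L_n(s)).
\end{equation}

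Write $J=J(g_0)$ and $L_n=L_n(0)$. Since $|g_0(z)|>2|z|$ for $|z|\ge3$, we have
$K_0=K(g_0)$ and $L_n=\{z:|g_0^n(z)|=3\}$. Moreover,
\begin{equation}\label{e:limit}
z\in J\iff\lim_{n\to\infty}\dist(z,L_n)=0
\iff\liminf_{n\to\infty}\dist(z,L_n)=0 .
\end{equation}
Indeed, a disk centred in $J$ contains both escaping and non-escaping points,
so it meets $L_n$ for all large $n$. Conversely, if the lower limit is zero,
then $z\in K_0$ by continuity of each $\mu_n$, and $z$ is a limit of points
outside $K_0$.

\subsection{The free critical point}

For $s\in S\setminus\{0\}$ let
$$
a(s)=g_s^2\bigl(-2/(3s)\bigr)
$$
be the second iterate of the remaining critical point. For $b\in\Omega$ and
$s=s(b)$,
\begin{equation}\label{e:dictionary}
a(s)\in K_s\ \Longrightarrow\ b\in\M_\lambda,\qquad\quad
b\in E_n\ \Longrightarrow\ \mu_n(s,a(s))>3 .
\end{equation}
Both implications follow from \eqref{e:conj} and Lemma~\ref{l:ql}(b); for the
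second, note that $E_n\subset E_{n+2}$.

\begin{lemma}[A non-escaping parameter]\label{l:s0}
The function $a$ has a pole at $0$, and $a(s_0)\in K_{s_0}$ for some
$s_0\in S\setminus\{0\}$.
\end{lemma}

\begin{proof}
The image of $-2/(3s)$ is $v=4/(27s^2)+c$, so $a=v^2(sv+1)+c$ has a pole at
$0$. On $\partial S$, the bound \eqref{e:c} gives
$$
\bigl|\tfrac4{27}+cs^2\bigr|\le\tfrac4{27}+\tfrac{25}{729}<\tfrac5{27}=|s| .
$$
By Rouch\'e's theorem, $s(sv+1)=s+\frac4{27}+cs^2$ has a zero $s_0\in S$, and
clearly $s_0\ne0$. At this parameter $a=c=g_{s_0}(0)$, which lies in $K_{s_0}$
by Lemma~\ref{l:ql}(b).
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Comparing escape times}

The following estimate links the parameter plane to the quadratic Julia set. We
prove it after two lemmas.

\begin{proposition}[Transfer of escape times]\label{p:transfer}
There are constants $C,\alpha,\eps_0>0$ such that for all $n\ge0$ and
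$0<\eps<\eps_0$,
$$
\partial\M_\lambda\subset U_\eps(E_n)\quad\Longrightarrow\quad
J\subset U_{C\eps^\alpha}(L_n).
$$
\end{proposition}

Let $X=J\cup\bigcup_{n\ge0}L_n$.

\begin{lemma}[Holomorphic motion]\label{l:motion}
There are holomorphic functions $\gamma_z:S\to\overline V$, $z\in X$, with
$\gamma_z(0)=z$ and the following properties.
\begin{itemize}
\item[(a)] For each $s\in S$, the map $z\mapsto\gamma_z(s)$ sends $L_n$ onto
$L_n(s)$, and $J$ into $K_s$.
\item[(b)] For each compact $T\subset S$ there is $\alpha>0$ such that for all
$s\in T$ and $z,w\in X$,
$$
|\gamma_z(s)-\gamma_w(s)|\le6|z-w|^\alpha,\qquad
|z-w|\le6|\gamma_z(s)-\gamma_w(s)|^\alpha .
$$
\end{itemize}
\end{lemma}

\begin{proof}
We arrange by induction that $z\mapsto\gamma_z(s)$ is a bijection from $L_n$ to
$L_n(s)$. For $z\in L_0$ put $\gamma_z\equiv z$. Given $w\in L_n$, the equation
$g_s(\zeta)=\gamma_w(s)$ has two roots in $V$ for every $s\in S$. They are
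simple, because $g_s(0)\in K_s$. Since $S$ is simply connected, they form two
holomorphic functions of $s$, which we label by their values at $0$. By
\eqref{e:pullback} this completes the inductive step.

For distinct $z,w\in\bigcup L_n$ the difference $\gamma_z-\gamma_w$ has no
zeros, so
$$
u=\log\frac6{|\gamma_z-\gamma_w|}
$$
is a non-negative harmonic function on $S$. Harnack's inequality gives
$\alpha\in(0,1)$, depending only on $T$, such that $u(s)\ge\alpha u(0)$ and
$u(0)\ge\alpha u(s)$ for $s\in T$. This implies (b) on $\bigcup L_n$.

For $z\in J$, use \eqref{e:limit} to choose $z_n\in L_n$ tending to $z$. By the
first inequality in (b), the functions $\gamma_{z_n}$ converge locally
uniformly. Call the limit $\gamma_z$. Both inequalities pass to the limit, and
$\gamma_z(s)\in K_s$ because $\mu_k(s,\gamma_{z_n}(s))\le3$ whenever $n\ge k$.
\end{proof}

For $z\in X$ consider the holomorphic function
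$$
F_z(b)=a(s(b))-\gamma_z(s(b)),\qquad b\in\Omega .
$$
Its zeros are isolated: $a-\gamma_z$ has a pole at $0$, so it does not vanish
identically. Also, $F_w\to F_z$ locally uniformly as $w\to z$ in $X$. By
Hurwitz's theorem, \emph{zeros persist}: if $F_z(b)=0$, then any neighbourhood
of $b$ contains a zero of $F_w$ for all $w\in X$ close enough to $z$.

\begin{lemma}[Bifurcation parameters]\label{l:zeros}
For some $z_*\in J$ the function $F_{z_*}$ has a zero. For every $z\in J$, all
zeros of $F_z$ lie in $\partial\M_\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:s0} there is a segment $[s_0,s_1]\subset S\setminus\{0\}$ with
$a(s_0)\in K_{s_0}$ and $|a(s_1)|>3$. For each $n$, the intermediate value
theorem gives a point $t_n$ of this segment with $\mu_n(t_n,a(t_n))=3$. Thus
$a(t_n)=\gamma_{z_n}(t_n)$ for some $z_n\in L_n$. Along a subsequence
$t_n\to t$ and $z_n\to z_*$, where $z_*\in J$ by \eqref{e:limit}. Then
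$a(t)=\gamma_{z_*}(t)$, which proves the first claim.

Now let $z\in J$ and $F_z(b)=0$. Then $a(s(b))\in K_{s(b)}$, so
$b\in\M_\lambda$ by \eqref{e:dictionary}. Suppose that $b$ is an interior
point of $\M_\lambda$. For $b'$ near $b$ the critical orbits of $f_{b'}$ are
bounded by $|b'|+2$. By \eqref{e:conj}, the holomorphic functions
$$
b'\mapsto g_{s(b')}^n\bigl(a(s(b'))\bigr),\qquad n\ge0,
$$
are then uniformly bounded near $b$, and hence equicontinuous at $b$. Their
values at $b$ lie in the compact subset $K_{s(b)}$ of $V$. It follows that
$a(s(b'))\in K_{s(b')}$ for all $b'$ near $b$. On the other hand,
\eqref{e:limit} and persistence of zeros give points $b'$ arbitrarily close to
$b$ with $F_w(b')=0$ for some $n$ and $w\in L_n$. For these,
$a(s(b'))\in L_n(s(b'))$, which is disjoint from $K_{s(b')}$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:transfer}]
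Let $b_*$ be a zero of $F_{z_*}$. Choose $\eps_0$ so that
$D=\overline{B(b_*,2\eps_0)}$ lies in $\Omega$, and take $\alpha$ from
Lemma~\ref{l:motion}(b) with $T=s(D)$. The functions $F_z$, $z\in X$, are
locally uniformly bounded, so by Cauchy's estimates they have a common
Lipschitz constant $A>0$ on $D$. By persistence of zeros, $z_*$ has an open
neighbourhood $O$ in $J$ such that each $F_z$, $z\in O$, has a zero in
$B(b_*,\eps_0)$. Fix $m$ with $g_0^m(O)=J$.

Assume that $\partial\M_\lambda\subset U_\eps(E_n)$ with $\eps<\eps_0$. Let
$z\in O$, and let $b\in B(b_*,\eps_0)$ be a zero of $F_z$. By
Lemma~\ref{l:zeros} we have $b\in\partial\M_\lambda$, so there is
$b'\in E_n\subset E_{n+m}$ with $|b-b'|<\eps$. The quantity
$\mu_{n+m}(s,a(s))$ is at most $3$ at $s=s(b)$, and exceeds $3$ at $s=s(b')$ by
\eqref{e:dictionary}. It therefore equals $3$ at $s=s(b'')$ for some $b''$ on
the segment $[b,b']\subset D$. In other words, $F_w(b'')=0$ for some
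$w\in L_{n+m}$. Now
$$
|\gamma_z(s(b''))-\gamma_w(s(b''))|=|F_z(b'')|=|F_z(b'')-F_z(b)|<A\eps ,
$$
and Lemma~\ref{l:motion}(b) gives $|z-w|<6(A\eps)^\alpha$.

Finally, $g_0^m$ maps $O$ onto $J$ and $L_{n+m}$ into $L_n$, and it has a
Lipschitz constant $A'$ on $\overline V$. The proposition follows with
$C=6A'A^\alpha$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{s:end}

The Main Theorem follows by applying the next statement to the number $\lambda$
of Theorem~\ref{t:BY}.

\begin{theorem}
Let $\lambda$ be computable, with $|\lambda|=1$. If $\partial\M_\lambda$ is
computable, then so is $J(\lambda z+z^2)$.
\end{theorem}

\begin{proof}
Given a rational $\eps>0$, we can compute $n$ with
$\partial\M_\lambda\subset U_\eps(E_n)$ as follows. The algorithm for
$\partial\M_\lambda$ covers this set by finitely many disks $B(x,\eps/2)$ with
rational centres, each of which meets it. Each disk therefore contains a
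rational point $b$ of some $E_j$. The condition $b\in E_j$ is a strict
inequality between real numbers computable from $b$ and $j$, so an exhaustive
search finds such a pair $(b,j)$ for every disk. Any $n$ exceeding all these
$j$ will do.

Fix an integer $r$ so large that, for every $k\ge1$, the number $\eps=2^{-rk}$
satisfies $\eps<\eps_0$ and $C\eps^\alpha\le2^{-k}$. This one integer is built
into the algorithm. By Proposition~\ref{p:transfer}, we obtain a computable
sequence $n_k\ge k$ with
\begin{equation}\label{e:rate}
J\subset U_{2^{-k}}(L_{n_k}).
\end{equation}

The fixed point $\beta=1-\lambda/2$ of $g_0$ has multiplier $2-\lambda$. It is
thus repelling or parabolic, and lies in $J$. Its iterated preimages are dense
in $J$, and can be computed by extracting square roots. Given a rational point
$x$ and a rational $\delta>0$, search in parallel for
\begin{itemize}
\item[(i)] an iterated preimage of $\beta$ in $B(x,2\delta)$;
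\item[(ii)] an integer $k\ge1$ such that the closed disk
$\overline{B(x,\delta+2^{-k})}$ misses $L_{n_k}$.
\end{itemize}
The condition in (ii) can be verified whenever it holds, since it says that a
computable number, the minimum of $\bigl||g_0^{n_k}|-3\bigr|$ on the disk, is
positive.

Search (i) succeeds exactly when $\dist(x,J)<2\delta$. If (ii) succeeds, then
$\dist(x,J)>\delta$ by \eqref{e:rate}. If (ii) never succeeds, then the sets
$L_{n_k}$ accumulate at a point of $\overline{B(x,\delta)}$. This point lies in
$J$ by \eqref{e:limit}, so (i) succeeds. Hence one of the searches halts, and
certifies one of the statements \eqref{e:pixel} for $J$. It follows that $J$ is
computable, and so is its translate $J(\lambda z+z^2)=J-\lambda/2$.
\end{proof}

\end{document}
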